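\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\w}{\omega}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cok}{cok}

\title{\bf Covering Spaces and the Gromov Series\\ of a Symplectic Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Every symplectomorphism $f$ of a closed connected symplectic manifold $(X,\w)$
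has a symplectic mapping torus
\begin{equation}\label{Xf}
X_f=(X\times\R\times S^1)/\Z,\qquad (x,s,\theta)\sim(f(x),s+1,\theta),
\end{equation}
which is a bundle over $T^2$ with fiber $X$. Ionel and Parker [IP] discovered
that the Gromov invariants of $X_f$ record the Lefschetz numbers $L(f^k)$ of the
iterates of $f$. This paper gives a short proof of their theorem, based on
lifting maps to covering spaces and on two applications of Stokes' theorem.

Write $f_{*i}$ for the action of $f$ on $H_i(X;\Q)$. When $I-f_{*1}$ is
invertible, $X_f$ has a distinguished section class $T$. The Ruan--Tian
invariants of the multiples of $T$ are collected in a power series $Gr^T(X_f)$,
whose definition is recalled in section 1.

\begin{theorem}[Ionel--Parker]\label{main}
Suppose that $\det(I-f_{*1})$ is $\pm1$ or, more generally, nonzero. Then
\begin{equation}\label{zeta}
Gr^T(X_f)\ =\ \zeta_f(t)\ =\
\frac{\prod_{i\ \mathrm{odd}}\det(I-tf_{*i})}
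     {\prod_{i\ \mathrm{even}}\det(I-tf_{*i})},
\end{equation}
where $\zeta_f(t)=\exp\sum_{k\ge1}L(f^k)\,t^k/k$ is the Lefschetz zeta function.
\end{theorem}

There is no restriction on the dimension of $X$. For six-dimensional $X_f$, the
precise statement in [IP, Theorem 4.1] keeps only the curves of genus one. We
prove that statement, and then show in section 5 that the other genera
contribute nothing. Since the hypothesis concerns rational homology, $T$ is
taken modulo torsion. If $I-f_*$ is invertible on $H_1(X;\Z)$, the proof gives
(\ref{zeta}) for the integral class as well (see Remark \ref{torsion}).

\medskip

The theorem comes from two identities that hold for every $f$. Let $N_m(f)$ be
the Ruan--Tian count of tori that have degree $m$ over $T^2$, have zero area in
the fiber directions, and send a marked point into a fixed fiber.

\begin{theorem}\label{two}
For every symplectomorphism $f$ and every $m\ge1$,
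\[
\mbox{\rm(a)}\quad N_m(f)=\sum_{kd=m}d\,N_1(f^k),
\qquad\qquad
\mbox{\rm(b)}\quad N_1(f)=L(f).
\]
\end{theorem}

Part (a), proved in section 2, is covering space theory. A torus of degree $m$
lifts to a torus of degree one in a unique $m$-fold cover pulled back from
$T^2$, and that cover is the mapping torus of an iterate of $f$. Part (b) is
proved in section 3. There the curves are embedded sections, one for each fixed
point $x$, and the linearized equation restricts to the matrix $df_x-I$ on an
explicit finite-dimensional subspace. This gives transversality and the sign in
one step. Section 4 deduces Theorem \ref{main}.

\medskip

The proof in [IP] degenerates $X_f$ to a singular space and applies a gluing
theorem for curves with high-order tangencies. The closest work to ours is the
direct computation by Hutchings [H, \S2.6], which treats the case when $X$ is a
surface and uses Taubes' invariant [T]; that invariant is related to the
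Ruan--Tian series by the main theorem of [IP1]. Hutchings makes all periodic
orbits nondegenerate, sorts them into elliptic and two kinds of hyperbolic
orbits, and finds Taubes' weights for the multiply covered tori from spectral
flows. Savelyev [S] makes a related computation for tori over closed Reeb orbits,
with the Fuller index as the answer.

We take from [H] the idea that zero area in the fiber directions forces a curve
to be horizontal, and that the same principle applies to the linearized equation.
The area argument also appears in [IP, \S4]. Indexing the covers of a torus by
sublattices is classical and is used in [IP1]. Identity (b) is what one expects
from the Euler characteristic of fixed point Floer homology [DS], although we use
no Floer theory. The simplification here comes from lifting the \emph{perturbed}
maps, so that no multiple cover is ever linearized, and from Lemma \ref{linear}.
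As a result the proof needs no gluing, no genericity theorem for periodic orbits,
no classification of orbits, no spectral flow computation and no weights for
multiple covers, and it is the same in all dimensions.

\section{Gromov Invariants and Covering Spaces}

We begin by listing the general properties of the invariants that will be used.
Let $(Y,\Omega)$ be a closed symplectic $2n$-manifold with a compatible almost
complex structure $J$. For genus $g$ curves with $r$ marked points, $2g+r\ge3$,
Ruan and Tian [RT] fix a finite cover of the Deligne--Mumford space that carries
a universal curve. Its degree $\lambda$ is independent of $Y$. A
\emph{$(J,\nu)$-map} is a point of this cover together with a solution $u$ of
$\dbar_Ju=\nu$ on the corresponding curve. Here $\nu$ is a $(0,1)$-form that
depends on a point of the universal curve and a point of $Y$. Stable
$(J,\nu)$-maps are also allowed to have nodes and bubbles.

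We consider only classes $A\in H_2(Y;\Z)$ with $c_1(A)=0$, for which the moduli
space has expected dimension
\begin{equation}\label{dim}
2(n-3)(1-g)+2r.
\end{equation}
Two counts will occur. The first, $RT_{A,1,1}(F)$, counts tori whose marked point
is mapped into a given $J$-complex submanifold $F$ of real codimension two. The
second, needed only in section 5, is $RT_{A,g,0}$ for $n=3$ and $g\ge2$.

Call $(J,\nu)$ \emph{regular} for one of these counts if every stable
$(J,\nu)$-map in question has a smooth domain and an invertible linearization.
The linearization includes the variation of the domain and the constraint. Each
such map has a sign, defined as follows. The determinant line of a real
Cauchy--Riemann operator has a \emph{complex orientation}, obtained by deforming
the operator to a complex linear one, and this orientation is continuous in
families [MS, \S3.2 and Appendix A.2]. The determinant line of an invertible
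operator is $\R$, and the sign is $+1$ if its complex orientation is the standard
one, and $-1$ otherwise.

\begin{itemize}
\item[(P1)] \emph{Invariance.} For any regular pair the solutions are finite in
number, and the invariant is their signed count divided by $\lambda$. In
particular, for $\nu=0$ each map without automorphisms, taken up to
reparametrization, contributes its sign. The invariant does not change when
$\Omega$ is deformed.
\item[(P2)] \emph{Compactness.} If $\nu_i\to\nu$, any sequence of stable
$(J,\nu_i)$-maps of fixed type $(g,r)$ and bounded area has a subsequence with
constant homology class that converges to a stable $(J,\nu)$-map in that class.
A limit of maps with singular domains has a singular domain.
\item[(P3)] \emph{Transversality.} For generic $\nu$ the linearization is
invertible at every solution with smooth domain. If $n=3$, a generic pair
$(J,\nu)$ is regular.
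\end{itemize}

These are the foundations on which [IP] also rests. They are established in
[RT, \S\S2--4], with (P1) proved there for semipositive manifolds, a class that
includes all those with $n\le3$. For general $Y$ the invariants in (P1) are
defined by the virtual class of [LT]. This is the Euler class of the Fredholm
section given by the equation, so it is a homotopy invariant and reduces to the
signed count when that section is transverse.

\begin{lemma}\label{lift}
Let $p:\tilde Y\to Y$ be a finite covering. Give $\tilde Y$ the pullbacks of
$\Omega$, $J$ and $\nu$, and replace the constraint $F$, if there is one, by a
component of $p^{-1}(F)$. If $(J,\nu)$ is regular for $p_*\tilde A$, then its
pullback is regular for $\tilde A$, and each solution $\tilde u$ has the same
sign as $p\circ\tilde u$.
\end{lemma}

\begin{proof}
The map $p$ is a local isomorphism of all the data. So if $\tilde u$ is a stable
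solution then $p\circ\tilde u$ is a stable solution with the same domain, and
$dp$ identifies the two linearizations.
\end{proof}

Finally, we recall the series of [IP, \S1]. Let $RT(A)$ be the sum of the
$RT_{A,g,0}$ over those $g$ for which (\ref{dim}) vanishes with $r=0$. The genus
one term means
\begin{equation}\label{unstable}
RT_{A,1,0}=\frac{RT_{A,1,1}(F)}{A\cdot F}\qquad\mbox{for any $F$ with }A\cdot F\ne0,
\end{equation}
and the genus zero term is defined similarly with three marked points. With $\mu$
the M\"obius function,
\begin{equation}\label{series}
Gr^T(Y)=\exp\Big(\sum_{m\ge1}RT(mT)\sum_{j\ge1}\mu(j)\,t^{mj}\Big).
\end{equation}
The invariant of a class given modulo torsion is the sum of the invariants of its
integral representatives.

\section{Holomorphic Tori in the Mapping Torus}

Take $S^1=\R/\Z$ and $z=s+i\theta$. Then $X_f$ is the quotient of $X\times\C$ by
the lattice $\Z+i\Z$, where $a+ib$ acts by $(x,z)\mapsto(f^a(x),z+a+ib)$. Let
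\[
\pi:X_f\to T^2=\C/(\Z+i\Z),\qquad F=\pi^{-1}(0).
\]
The form $\w$ descends to a closed 2-form $\w_f$ on $X_f$, and the symplectic
form is $\Omega=\w_f+ds\wedge d\theta$. Choose $\w$-compatible almost complex
structures $J_s$ on $X$, depending smoothly on $s\in\R$, with $J_{s+1}=f_*J_s$.
Then $J=J_s\oplus i$ descends to an $\Omega$-compatible structure on $X_f$ for
which $\pi$ is holomorphic. We call the $X$ directions \emph{vertical} and the
$\C$ directions \emph{horizontal}.

For $m\ge1$ define
\begin{equation}\label{Nm}
\begin{gathered}
\A_m(f)=\{A\in H_2(X_f;\Z)\ |\ A\cdot F=m,\ \ \w_f(A)=0,\ \ c_1(A)=0\},\\
N_m(f)=\sum_{A\in\A_m(f)}RT_{A,1,1}(F).
\end{gathered}
\end{equation}
All of these classes have area $m$, so the sum is finite by (P2).

\begin{lemma}\label{horizontal}
A stable $J$-holomorphic map $u$ of genus one with one marked point, representing
a class in $\A_m(f)$, is horizontal and has a smooth domain.
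\end{lemma}

\begin{proof}
On each component of the domain, $u^*\w_f$ is the energy density of the vertical
part of $du$. Its total integral is zero, so $u$ is horizontal. The holomorphic
map $\pi\circ u$ is constant on each rational component, and hence so is $u$.
Because $m>0$, one component must be a smooth torus, and any others form trees of
constant spheres attached to it. A sphere at the end of such a tree would carry
one node and at most one marked point, contradicting stability.
\end{proof}

We can now relate $N_m(f)$ to the section class. Write $X_f=M_f\times S^1$, where
$M_f=(X\times\R)/\Z$. The Wang sequence of the bundle $M_f\to\R/\Z$ is
\begin{equation}\label{wang}
0\to\cok\big(I-f_*|_{H_1(X;\Z)}\big)\to H_1(M_f;\Z)\xrightarrow{\ \deg\ }\Z\to0 .
\end{equation}
Choose $\tau\in H_1(M_f;\Z)$ of degree one, for instance the orbit of a fixed
point, and set $T=\tau\times[S^1]$. If $\det(I-f_{*1})\ne0$ the cokernel in
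(\ref{wang}) is finite, so $T$ is well defined modulo torsion.

\begin{cor}\label{class}
If $\det(I-f_{*1})\ne0$, then $RT_{mT,1,1}(F)=N_m(f)$.
\end{cor}

\begin{proof}
Both $\w_f$ and $c_1$ are pulled back from $M_f$, so they vanish on $T$. Thus
every class equal to $mT$ modulo torsion lies in $\A_m(f)$. Conversely, a class
$A\in\A_m(f)$ with a nonzero invariant contains a stable $J$-holomorphic map, by
(P1). By Lemma \ref{horizontal} this map covers a compact horizontal leaf, which
is the product of a closed orbit of $\partial_s$ with $S^1$. Hence
$A=\alpha\times[S^1]$ with $\deg\alpha=m$, and $\alpha-m\tau$ lies in the finite
cokernel in (\ref{wang}).
\end{proof}

The next result is part (a) of Theorem \ref{two}.

\begin{prop}\label{cover}
For every $f$ we have $N_m(f)=\sum_{kd=m}d\,N_1(f^k)$.
\end{prop}

\begin{proof}
By Lemma \ref{horizontal} and (P2), for small $\nu$ all the stable $(J,\nu)$-maps
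counted by $N_m(f)$ have smooth domains. By (P3) we can therefore choose $\nu$ so
that $(J,\nu)$ is regular for every class in $\A_m(f)$.

Let $u:(\Sigma,x_0)\to(X_f,F)$ be one of these maps. Since $\pi\circ u$ is a
degree $m$ map between tori, the image of $\pi_1(\Sigma)$ is a sublattice
$\Lambda\subset\Z+i\Z$ of index $m$. Consider the covering
\[
X_\Lambda=(X\times\C)/\Lambda\ \longrightarrow\ X_f,
\]
and let $F_\Lambda$ be the fiber of $X_\Lambda$ over $0\in\C/\Lambda$. Then $u$
has exactly one lift taking $x_0$ into $F_\Lambda$, and this lift has degree one
over $\C/\Lambda$. Conversely, a degree one map between tori is an isomorphism on
$\pi_1$, so a torus in $X_\Lambda$ of degree one over $\C/\Lambda$ projects to a
map with sublattice $\Lambda$. By Lemma \ref{lift} and (P1), the maps with
sublattice $\Lambda$ thus contribute the sum of the invariants
$RT_{\tilde A,1,1}(F_\Lambda)$ of $X_\Lambda$, taken over the classes $\tilde A$
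of degree one on which $\w_f$ and $c_1$ vanish.

The sublattices of index $m$ are listed without repetition by their bases
\[
k+ib,\quad id\qquad\qquad(k,d\ge1,\quad kd=m,\quad 0\le b<d).
\]
The map $(x,s+i\theta)\mapsto(x,\,s(k+ib)+\theta\,id)$ induces a diffeomorphism
$X_{f^k}\to X_\Lambda$ that takes $F$ to $F_\Lambda$. It pulls $\w_f$ back to
$\w_{f^k}$, and $\Omega$ back to $\w_{f^k}+m\,ds\wedge d\theta$. Deforming the
coefficient $m$ to $1$ shows that $\Lambda$ contributes $N_1(f^k)$. There are $d$
choices of $b$.
\end{proof}

\section{Sections and the Lefschetz Number}

It remains to count the tori of degree one. We first treat the linear problem.

Let $(V,\w)$ be a symplectic vector space and let $P\in Sp(V)$. Let $J(s)$,
$s\in\R$, be a smooth family of compatible complex structures on $V$ with
$J(s+1)=PJ(s)P^{-1}$. The maps $\xi:\R\times S^1\to V$ satisfying
$\xi(s+1,\theta)=P\xi(s,\theta)$ are the sections of a complex vector bundle $E$
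over $T^2$, and
\begin{equation}\label{D}
D=\partial_s+J(s)\,\partial_\theta\ :\ W^{1,2}(E)\to L^2(E)
\end{equation}
is a real Cauchy--Riemann operator. Since $E$ is pulled back from a circle, $D$
has index zero by Riemann--Roch.

\begin{lemma}\label{linear}
If $\det(P-I)\neq0$, then $D$ is invertible and $\sgn D=\sgn\det(P-I)$.
\end{lemma}

\begin{proof}
For the moment let $P\in Sp(V)$ be arbitrary. For a smooth section $\xi$ the
1-form $\w(\xi,d\xi)$ is defined on $T^2$, so Stokes' theorem gives
$\int\w(\partial_\theta\xi,\partial_s\xi)=0$. Therefore
\begin{equation}\label{energy}
\int_{T^2}\w(\partial_\theta\xi,\,D\xi)
\ =\ \int_{T^2}\w(\partial_\theta\xi,\,J\partial_\theta\xi)
\ =\ \|\partial_\theta\xi\|^2_{L^2},
\end{equation}
and by density this holds for all $\xi\in W^{1,2}(E)$.

Let $W\cong V$ be the space of $L^2$ sections that are constant on the
fundamental domain $[0,1)\times S^1$. If $D\xi\in W$, the left side of
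(\ref{energy}) vanishes, because $\partial_\theta\xi$ has mean zero on each
circle $\{s\}\times S^1$. So $\xi$ depends only on $s$, and it has constant
derivative on $[0,1]$. Thus $U=D^{-1}(W)$ consists exactly of the sections
\[
\xi_v(s)=v+s\,(P-I)v\qquad(0\le s\le1,\ \ v\in V),
\]
and $D\xi_v=(P-I)v$. In other words, $D:U\to W$ \emph{is} the map $P-I:V\to V$.
As $\ker D\subset U$ and the index is zero, this proves the invertibility.

The composition of $D$ with the projection to $L^2(E)/W$ has index $\dim W$ and
kernel $U$. Since $\dim U=\dim W$, it is onto. We therefore have the standard
finite-dimensional reduction of the determinant line [MS, Appendix A.2],
\[
\det D\ \cong\ \Lambda^{\rm top}U\otimes(\Lambda^{\rm top}W)^*
\ =\ \Lambda^{\rm top}V\otimes(\Lambda^{\rm top}V)^*\ =\ \R .
\]
It is continuous in $(P,J)$, because $U$ and $W$ are. The complex orientation of
$\det D$ thus defines a continuous function $\epsilon(P,J)=\pm1$ on the space of
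\emph{all} pairs. When $D$ is invertible, the generator $1$ of $\det D$
corresponds to $e\otimes(De)^*$ for any nonzero $e\in\Lambda^{\rm top}U$, so
\[
\sgn D=\epsilon(P,J)\cdot\sgn\det(P-I).
\]
The space of pairs is connected, since $Sp(V)$ is connected and the space of
compatible complex structures is contractible. Hence $\epsilon$ is constant. For
$P=-I$ and $J$ constant, $D$ is a complex linear isomorphism and $\det(P-I)>0$.
So $\epsilon=1$.
\end{proof}

Part (b) of Theorem \ref{two} follows.

\begin{prop}\label{sections}
For every $f$ we have $N_1(f)=L(f)$.
\end{prop}

\begin{proof}
We first reduce to the case of nondegenerate fixed points. Choose functions
$H_1,\dots,H_q$ on $X$ whose differentials span every cotangent space, and for
$a\in\R^q$ let $\varphi^t_a$ be the Hamiltonian flow of $H_a=\sum a_iH_i$. The
map $(a,x)\mapsto(x,\varphi_a^1(f(x)))$ is a submersion for small $a$. By Sard's
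theorem there is an $a$ for which the graph of $h=\varphi_a^1\circ f$ is
transverse to the diagonal. Clearly $L(h)=L(f)$.

Let $\rho:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$.
The formula $(x,s,\theta)\mapsto(\varphi_a^{\rho(s)}(x),s,\theta)$, $0\le s\le1$,
defines a diffeomorphism $X_f\to X_h$ over $T^2$. It pulls $\w_h$ back to
$\w_f+d\beta$, where $\beta=\pm\rho'(s)H_a\,ds$. The forms $\Omega+c\,d\beta$,
$0\le c\le1$, all have the same top power, so they are symplectic. Hence
$\A_1(f)$ corresponds to $\A_1(h)$, and $N_1(f)=N_1(h)$ by (P1). We may thus
assume that the fixed points of $f$ are nondegenerate.

Now take $\nu=0$, and let $u$ be a stable map counted by $N_1(f)$. By Lemma
\ref{horizontal} its domain is smooth, so the degree one holomorphic map
$\pi\circ u$ identifies $(\Sigma,x_0)$ with $(T^2,0)$. Then $u$ is a horizontal
section, that is,
\[
u(z)=[x,z]\qquad\mbox{with }f(x)=x.
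\]
Conversely, each fixed point gives such a map. It has no automorphisms, and its
class lies in $\A_1(f)$.

Split $u^*TX_f$ into its horizontal and vertical parts. Because the $X$ component
of $u$ is constant, the linearization has no cross terms. Its horizontal block is
\[
(\eta,\kappa)\ \mapsto\ \dbar\eta+\kappa .
\]
Here $\eta:T^2\to\C$ satisfies $\eta(0)=0$ because of the constraint, and the
constant $(0,1)$-form $\kappa$ represents the variation of the domain. This is a
complex linear isomorphism, so it has sign $+1$. The vertical block is the
operator (\ref{D}) with $V=T_xX$, $P=df_x$ and $J(s)=J_s(x)$. By Lemma
\ref{linear} the pair $(J,0)$ is regular, and (P1) gives
\[
N_1(f)=\sum_{f(x)=x}\sgn\det(df_x-I).
\]
Since $\dim X$ is even, this is $L(f)$ by the Lefschetz fixed point theorem.
\end{proof}

\section{The Gromov Series of $X_f$}

We can now prove the theorem in the form given in [IP, Theorem 4.1].

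\begin{theorem}\label{genusone}
Suppose that $\det(I-f_{*1})\ne0$. Then (\ref{zeta}) holds when $\dim X_f\ne6$.
When $\dim X_f=6$ it holds for the series (\ref{series}) formed from the genus
one invariants.
\end{theorem}

\begin{proof}
For $n\ne3$, the dimension (\ref{dim}) with $r=0$ vanishes only when $g=1$. So in
both cases the coefficients in (\ref{series}) are the numbers $RT_{mT,1,0}$. By
(\ref{unstable}), Corollary \ref{class} and Theorem \ref{two},
\[
RT_{mT,1,0}=\frac{N_m(f)}{m}=\sum_{kd=m}\frac{L(f^k)}{k}.
\]
Since $\sum_{j|\ell}\mu(j)$ is $1$ for $\ell=1$ and $0$ otherwise,
\[
\log Gr^T(X_f)=\sum_{k\ge1}\frac{L(f^k)}{k}\sum_{d,j\ge1}\mu(j)\,t^{kdj}
=\sum_{k\ge1}\frac{L(f^k)}{k}\,t^k=\log\zeta_f(t).
\]
For the second equality in (\ref{zeta}), substitute
$L(f^k)=\sum_i(-1)^i\tr(f_{*i}^k)$ and use
$\sum_k\tr(B^k)\,t^k/k=-\log\det(I-tB)$, which is clear once the matrix $B$ is
put in triangular form.
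\end{proof}

\begin{remark}\label{torsion}
Suppose that $I-f_*$ is invertible on $H_1(X;\Z)$, as happens when
$\det(I-f_{*1})=\pm1$ and $H_1(X;\Z)$ is torsion free. Then the cokernel in
(\ref{wang}) is zero and $T$ is a well-defined integral class. The proof of
Corollary \ref{class} shows that $mT$ is the only class in $\A_m(f)$ that can
have a nonzero invariant, so the theorem holds for the integral class.

Under the rational hypothesis alone, one must work modulo torsion. Let
$Z\subset\mathbb P^5$ be the K3 surface cut out by three generic diagonal
quadrics, and put $\iota=\mathrm{diag}(1,1,1,-1,-1,-1)$ and
$\sigma=\mathrm{diag}(-1,1,1,1,1,1)$. Then $\sigma$ induces a symplectomorphism
$f$ of the Enriques surface $X=Z/\iota$, which has $H_1(X;\Z)=\Z/2$. Its fixed
set consists of a genus three curve, coming from $\sigma$, and four points,
coming from $\sigma\iota$. These give two different integral section classes.
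The count in Proposition \ref{sections}, done class by class, assigns them the
invariants $-4$ and $4$, whereas $L(f)=0$.
\end{remark}

\section{Other Genera in Dimension Six}

When $\dim X_f=6$, the dimension (\ref{dim}) with $r=0$ vanishes for every $g$,
so all genera enter the series (\ref{series}). One expects the circle action on
$X_f$ to kill the higher genus terms. Lemma \ref{lift} gives a quick proof.

\begin{prop}\label{six}
If $\dim X_f=6$ and $A\in\A_m(f)$, then $RT_{A,g,0}=0$ for all $g\ne1$.
\end{prop}

\begin{proof}
A map from a tree of spheres has degree zero over $T^2$, which settles $g=0$.
Let $g\ge2$ and $\ell\ge1$. Translation in $\theta$ gives a free symplectic
action of $\Z/\ell$ on $X_f$, and this action is trivial on homology. By (P3) the
quotient has a pair $(J,\nu)$ that is regular for the image of $A$. By Lemma
\ref{lift} its pullback to $X_f$ is regular for $A$. The group $\Z/\ell$ acts
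freely on the set of solutions by composition, and it preserves their signs. So
the integer $\lambda\cdot RT_{A,g,0}$ is divisible by $\ell$. Since $\lambda$ is
fixed and $\ell$ is arbitrary, this integer is zero.
\end{proof}

Theorem \ref{genusone} and Proposition \ref{six} together give Theorem
\ref{main} in all dimensions.

\begin{thebibliography}{IP1}

\bibitem[DS]{DS} S. Dostoglou and D. Salamon, \emph{Self-dual instantons and
holomorphic curves}, Ann. of Math. {\bf 139} (1994), 581--640.

\bibitem[H]{H} M. Hutchings, \emph{Lecture notes on embedded contact homology},
in Contact and Symplectic Topology, Bolyai Soc. Math. Stud. {\bf 26}, Springer,
2014; arXiv:1303.5789.

\bibitem[IP]{IP} E.-N. Ionel and T. H. Parker, \emph{Gromov invariants and
symplectic maps}, Math. Ann. {\bf 314} (1999), 127--158. Numbering refers to
arXiv:dg-ga/9703013.

\bibitem[IP1]{IP1} E.-N. Ionel and T. H. Parker, \emph{The Gromov invariants of
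Ruan--Tian and Taubes}, Math. Res. Lett. {\bf 4} (1997), 521--532.

\bibitem[LT]{LT} J. Li and G. Tian, \emph{Virtual moduli cycles and
Gromov--Witten invariants of general symplectic manifolds}, in Topics in
Symplectic 4-Manifolds, International Press, 1998, 47--83.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and
Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[RT]{RT} Y. Ruan and G. Tian, \emph{Higher genus symplectic invariants
and sigma models coupled with gravity}, Invent. Math. {\bf 130} (1997),
455--516.

\bibitem[S]{S} Y. Savelyev, \emph{Elliptic curves in lcs manifolds and metric
invariants}, arXiv:2309.09848.

\bibitem[T]{T} C. H. Taubes, \emph{Counting pseudo-holomorphic submanifolds in
dimension 4}, J. Differential Geom. {\bf 44} (1996), 818--893.

\end{thebibliography}

\end{document}
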